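\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tS}{\tilde S}
\newcommand{\head}[1]{\par\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\stat}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.} }
\newcommand{\rem}{\par\smallskip\noindent{\it Remark:} }
\begin{document}

\begin{center}
{\large\bf Finiteness of the set of optimal pure states}

{\large\bf relative to a maximal commutative subalgebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The entropy of a subalgebra with respect to a state, like the entanglement of formation, is given by a convex roof, which is affine on compact convex facets. We prove that for a maximal commutative subalgebra of the $d\times d$ matrices every facet is a polytope: only finitely many pure states occur in the optimal decompositions of any given state. For an arbitrary channel these pure states have finitely many output spectra. The number of corners is at most $2^{O(d^2)}$ and can grow faster than any power of $d$. There are open sets of states whose optimal decompositions need $(1/8-o(1))d^2$ terms. We also remove the optimality hypothesis from Uhlmann's formula for states of rank two. The tools from transcendence theory are gathered in an appendix.
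\end{abstract}

\head{INTRODUCTION}

The subject of this paper is the set of {\it all} optimal decompositions of a state in the entropy problem of Connes, Narnhofer, and Thirring \cite{NT,CNT}. The main case is the algebra ${\cal B}$ of $d\times d$ matrices with its subalgebra ${\cal C}$ of diagonal matrices. Lemma 1 and theorem 1 hold for every channel.

We identify states with density operators and write $[\psi]=|\psi\rangle\langle\psi|$. Let $T$ be a linear map taking the states of ${\cal B}$ to $n\times n$ density matrices, for instance the restriction to a subalgebra. With the von Neumann entropy $S$, put $\tS(\omega)=S(T\omega)$, $\tS(\psi)=\tS([\psi])$, and
$$
R(\omega)=\min\sum p_k\,\tS(\psi_k),\qquad
\omega=\sum p_k[\psi_k],\quad p_k>0,\quad \|\psi_k\|=1. \eqno(*)
$$
A decomposition attaining the minimum is {\it optimal}. The entropy of the subalgebra, or of the channel, with respect to $\omega$ is $\tS(\omega)-R(\omega)$. For a partial trace, $R$ is the entanglement of formation \cite{BDSW}. For ${\cal C}$ it is now called the coherence of formation \cite{WY}, and $\tS-R$ is the accessible information of an ensemble of $d$ pure states \cite{Ben}.

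Uhlmann \cite{Uh}, continuing work with Benatti and Narnhofer \cite{BNU}, showed that a state of rank $r$ has an optimal decomposition with at most $r^2$ terms. He established the {\it roof property}: the state space is covered by compact convex sets, spanned by pure states, on which $R$ is affine. For ${\cal C}$ he computed $R$ at states of rank two that commute with a transposition, under the hypothesis that two pure states exchanged by it form an optimal decomposition. He left open when this is so.

Several symmetric families have been solved since. Sasaki et al.\ \cite{Sa} treated regular polygons of qubit states, and Frey \cite{Fr} studied three mirror symmetric ones. The permutation invariant states were examined in \cite{TV,Sh,He,ER}. Their solution in every dimension, known as the quantum pyramids conjecture, is due to Holevo and Utkin \cite{HU} and Arulandu \cite{Ar}; see also Zhang \cite{Zh}. For ensembles of two states, projective measurements are now known to suffice \cite{Jo,DA,WWHC}. Wang, Wang, Hou, and Chen \cite{WWHC} classify all optimal measurements in that case, and for ensembles of full rank whose posterior algebra is commutative.

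For a general state I know of no result that excludes a continuum of optimal pure states. We shall exclude it for every state and every $d$, with a bound that depends on $d$ alone (theorem 2). This property distinguishes the maximal commutative subalgebras from all others. It follows from a statement valid for every channel: the optimal pure states have finitely many output spectra (theorem 1). For real states of rank two we find the sharp bound, and we complete Uhlmann's computation (theorems 3 and 4). Finally, examples show that the number of optimal pure states is not polynomially bounded, and that the length bound $d^2$ has the right order (theorem 5).

Finiteness comes from a theorem of Ax \cite{Ax}. Applying it along an analytic arc is the method by which Gaussian mixtures were recently shown to have finitely many modes; see Am\'endola and Rodriguez \cite{AR}, Okuno \cite{Ok}, and the work of Wang cited in \cite{Ok}. Khovanskii's bound was used for that problem in \cite{AEH}. Blakaj and Wolf \cite{BW} used the transcendence of entropy to study its level sets.

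\head{GENERAL PROPERTIES}

Let $s(x)=-x\ln x$, and $S(p)=\sum s(p_j)$ for a probability vector $p$. Let $V\subset\mathbb C^d$ be a subspace and $A$ a Hermitian operator on $V$ such that
\begin{equation}\label{adm}
\tS(\psi)\ge\langle\psi,A\psi\rangle\quad\hbox{for all unit vectors }\psi\in V.
\end{equation}
If equality holds, we call $[\psi]$, and also $\psi$, a {\it corner}. The convex hull of the corners is the {\it facet} $\Omega(V,A)$. The sets $\Omega(l)$ of \cite{Uh} are the facets with $V=\mathbb C^d$. We admit subspaces because a convex function need not have a supporting affine function at a boundary point.

If $\omega$ is supported in $V$, so are the members of each decomposition $(*)$, and
$$
\sum p_k\tS(\psi_k)-\Tr\omega A=\sum p_k\bigl(\tS(\psi_k)-\langle\psi_k,A\psi_k\rangle\bigr)\ge0 .
$$
Equality holds exactly if all $\psi_k$ are corners. Suppose now that $V$ equals the support of $\omega$. Then $\omega$ is a relatively interior point of the set of states supported in $V$. On that set the convex function $R$ has a supporting affine function at $\omega$, which gives an $A$ with (\ref{adm}) and $R(\omega)=\Tr\omega A$. We have recovered the roof property of \cite{BNU,Uh} in the following form.

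\stat{Lemma 1}
A state $\omega$ supported in $V$ belongs to $\Omega(V,A)$ iff $R(\omega)=\Tr\omega A$. In that case a decomposition of $\omega$ is optimal iff it consists of corners. Every state belongs to a facet for which $V$ is its support. $\Box$

\medskip
Convexity says nothing more about the set of corners. To go on, observe that the eigenvalues of $T[\psi]$ and the number $\langle\psi,A\psi\rangle$ depend algebraically on $\psi$, while the entropy does not. Put
$$
B(n,r)=n\,2^{n(n-1)/2}\,(4n)^{n+2r}\,\bigl(4n(n+2r)+1\bigr)^n .
$$

\stat{Theorem 1}
Let $T$ be arbitrary and $\dim V=r$. As $\psi$ runs through the corners of $\Omega(V,A)$, the spectrum of $T[\psi]$, with multiplicities, takes at most $B(n,r)$ values. In particular this holds for the pure states occurring in all optimal decompositions of a given state of rank $r$. $\Box$

\pf Let $\lambda(\psi)$ be the decreasingly ordered list of eigenvalues of $T[\psi]$. It is determined by the polynomial equations $\sum_j\lambda_j^k=\Tr (T[\psi])^k$, $k=1,\dots,n$. Hence
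$$
K=\{\,(\lambda(\psi),\langle\psi,A\psi\rangle)\;|\;\psi\in V,\ \|\psi\|=1\,\}
$$
is semialgebraic. By (\ref{adm}), $t\le S(p)$ for all $(p,t)\in K$, and the corners give equality. Lemma A-2 of the appendix shows that they have finitely many spectra.

To count the spectra with exactly $m$ nonzero eigenvalues, consider on $\mathbb R^m\times V$ the function
\begin{align*}
f(x,\psi)={}&\sum_{k=1}^n\Bigl(\Tr(T[\psi])^k-\sum_{j=1}^m e^{kx_j}\Bigr)^2+(\|\psi\|^2-1)^2\\
&+\Bigl(\langle\psi,A\psi\rangle+\sum_{j=1}^m x_je^{x_j}\Bigr)^2 .
\end{align*}
It vanishes iff $\psi$ is a corner and the nonzero eigenvalues of $T[\psi]$ are $e^{x_1},\dots,e^{x_m}$. So its zero set is compact and involves finitely many $x$. Moreover, $f$ is a polynomial of degree at most $4n$ in the $x_j$, the $e^{x_j}$, and the $2r$ real coordinates of $\psi$. Apply lemma A-3 and sum over $m=1,\dots,n$. $\Box$

\medskip
For the entanglement of formation this says that all optimal decompositions of a state are drawn from finitely many local unitary orbits. With $A$ a multiple of the identity, it says that the pure inputs of minimal output entropy of any channel have finitely many output spectra.

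To pass from spectra to states, let $T\omega$ be the diagonal matrix with entries $\Tr\omega E_j$, where $E_j\ge0$ and $\sum E_j=1$. Let $p$ be the output distribution of some corner. Put $J=\{j\,|\,p_j>0\}$, and let $V_J$ consist of the $\varphi\in V$ with $E_j\varphi=0$ for all $j\notin J$. If a unit vector $\varphi\in V_J$ has output distribution $q$, then
$$
-\sum_{j\in J}\langle\varphi,E_j\varphi\rangle\ln p_j-\langle\varphi,A\varphi\rangle
=\sum_{j\in J}q_j\ln\frac{q_j}{p_j}+\bigl(\tS(\varphi)-\langle\varphi,A\varphi\rangle\bigr).
$$
The left side is a Hermitian form on $V_J$. The right side is non-negative, and vanishes iff $\varphi$ is a corner with $q=p$. The null vectors of a non-negative form make up a subspace $W_p$. If some $E_j$, $j\in J$, has rank one, then $\dim W_p=1$, since otherwise $W_p$ would contain a unit vector with $q_j=0$. This proves the next lemma; for ${\cal C}$ compare lemma 5 of \cite{Uh}, and \cite{Uh10}.

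\stat{Lemma 2}
The corners with output distribution $p$ are the unit vectors of a subspace $W_p$. If all $E_j$ have rank one, different pure states among the corners have different output distributions. $\Box$

\stat{Theorem 2}
Relative to ${\cal C}$ every facet is a polytope with at most
$$
N(d)=d!\,B(d,d)=2^{d^2/2+O(d\ln d)}
$$
corners. Thus for every state $\omega$ there is a list of at most $N(d)$ pure states such that a decomposition of $\omega$ is optimal iff all its members are on the list.

Relative to a unital $^*$-subalgebra of ${\cal B}$ that is not maximal commutative, some state has infinitely many optimal pure states. $\Box$

\pf A spectrum comes from at most $d!$ diagonals. So the first part follows from theorem 1 and lemmata 1 and 2.

A unital $^*$-subalgebra is unitarily equivalent to $\bigoplus M_{n_i}\otimes 1_{m_i}$. If it is not maximal commutative, some block has $n_im_i\ge2$. Every product vector of that block restricts to a pure state of the subalgebra. Hence every product basis gives an optimal decomposition, with $R=0$, of the maximally mixed state of the block. $\Box$

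\rem The theorem fails for other concave functions. Let $d=3$, let $V$ be given by $\sum\psi_j=0$, and replace $s(x)$ by $x(1-x)$. All real unit vectors of $V$ have $\sum\psi_j^4=1/2$. The diagonal of a complex vector is a mixture of those of its normalized real and imaginary parts. So all real unit vectors minimize the modified entropy, and they span a disc as a facet. $\Box$

\medskip
Davies \cite{Da} proved that the accessible information is attained by some measurement with at most $d^2$ outcomes. We can now describe all measurements that attain it.

\stat{Corollary}
Let the states $\varrho_1,\dots,\varrho_n$, with probabilities $\pi_j>0$, have an invertible average $\omega$. There are finitely many subspaces such that a measurement $\{M_y\}$ attains the accessible information iff the range of each $M_y$ lies in one of them. If the $\varrho_j$ are pure, these subspaces are lines. $\Box$

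\pf We use the usual duality, see \cite{HU}. Put $E_j=\pi_j\omega^{-1/2}\varrho_j\omega^{-1/2}$. Through $q_y\sigma_y=\omega^{1/2}M_y\omega^{1/2}$, measurements correspond to decompositions $\omega=\sum q_y\sigma_y$ into states, and the mutual information is $S(\pi)-\sum q_y\tS(\sigma_y)$. Choose $A$ for $\omega$ by lemma 1. Concavity gives $\tS(\sigma)\ge\Tr\sigma A$ for every state $\sigma$, and the measurement is optimal iff equality holds for every $\sigma_y$. Apply the strict concavity of $S$ to a spectral decomposition of $\sigma_y$. Equality holds iff its members are corners with one and the same distribution $p$, that is, iff $\sigma_y$ is supported in some $W_p$. The subspaces $\omega^{-1/2}W_p$ are finite in number by theorem 1. $\Box$

\medskip
From here on $T$ is the reduction to ${\cal C}$, so that $\tS(\psi)=\sum s(|\psi_j|^2)$ in the basis $e_1,\dots,e_d$. Let $Q$ be the projection onto $V$. A corner minimizes the continuously differentiable function $\tS(\psi)-\langle\psi,A\psi\rangle$ on the unit sphere of $V$. The minimum is zero, which fixes the Lagrange multiplier, and one obtains
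\begin{equation}\label{stat}
A\psi=-Q\sum_j\psi_j\ln|\psi_j|^2\,e_j .
\end{equation}
The members of an optimal decomposition of $\omega$ span its support $V$. Hence (\ref{stat}) determines $A$, as is known from \cite{HU}, and we may call $\Omega(V,A)$ {\it the facet of} $\omega$. If $\omega$ is real, uniqueness forces $A$ to be real. Then $\psi$ and $\bar\psi$ are corners together, and $[\psi]=[\bar\psi]$ by lemma 2. So all corners of the facet of a real state are real, in agreement with \cite{Uh}.

\head{STATES OF RANK TWO}

For real states of rank two the logarithms can be removed by differentiation. A count of zeros of derivatives was used by Keil \cite{Ke} for ensembles of two qubit states. Here it leads to a sharp bound.

Let $u,v$ be a real orthonormal basis of the support. The components of $\psi(\theta)=v\cos\theta+u\sin\theta$ have the form $c_j\sin(\theta-\theta_j)$. The corners correspond to the zeros, modulo $\pi$, of
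$$
F(\theta)=\tS(\psi(\theta))-\langle\psi(\theta),A\psi(\theta)\rangle\ge0 .
$$
The operator $\partial^3+4\partial$ annihilates quadratic forms in $\cos\theta$ and $\sin\theta$, and it sends $s(\sin^2\theta)$ to $-4\cot\theta+8\sin2\theta$. The sum $\sum c_j^2\sin2(\theta-\theta_j)$ vanishes, being the derivative of $\|\psi\|^2$. Therefore
\begin{equation}\label{cot}
F'''+4F'=-4\sum_{c_j\ne0}c_j^2\cot(\theta-\theta_j).
\end{equation}
Between consecutive poles the right side increases strictly from $-\infty$ to $\infty$. It has at most $d$ zeros modulo $\pi$.

\stat{Theorem 3}
The facet of a real state of rank two has at most $d$ corners, and this number is attained for every $d\ge2$. For $d=3$, every real state of rank two has exactly one optimal decomposition into distinct pure states. $\Box$

\pf The corners are finite in number, and there are at least two. It suffices to find a zero of (\ref{cot}) strictly between any two consecutive zeros of $F$. After rotating the basis we may assume that both lie in $(-\pi/2,\pi/2)$. Put $t=\tan\theta$ and $f(t)=F(\theta)/\cos^2\theta$. Differentiation gives
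$$
f'''(t)=\cos^4\theta\,(F'''+4F').
$$
The function $f'$ is continuous, and $f''$ tends to $+\infty$ on both sides of each pole. At the ends of our interval $f=f'=0$, and $f>0$ inside. So $f'$ goes from zero to a positive value, then to a negative one, and back to zero. Hence $f''$ takes the signs $+,-,+$ in this order, and has an interior local minimum with a negative value. That point is not a pole, and $f'''$ vanishes there.

For sharpness, let $V$ be spanned by the vectors with components $\psi_j(\theta)=\sqrt{2/d}\,\sin(\theta-j\pi/d)$. Let $A$ be the minimum of $\tS$ on the unit sphere of $V$, times the identity. The corners are real, and $F$ has period $\pi/d$. So there are at least $d$ corners, and they span the facet of their barycentre. The last assertion holds because three distinct pure states are affinely independent. $\Box$

\medskip
Now we turn to the situation of lemma 6 in \cite{Uh}. Let $U$ be a {\it transposition}: a unitary that exchanges the lines of $e_1$ and $e_2$ and preserves the other coordinate lines. Let $\omega$ have rank two and commute with $U$. As in that lemma, $U$ is not to act as a scalar on the support. Then
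$$
\omega=\omega_x=x[v]+(1-x)[u],\qquad 0<x<1,
$$
where $u,v$ are eigenvectors of $U$ with different eigenvalues. For $j>2$ also $e_j$ is an eigenvector, so $u_jv_j=0$. The eigenvectors in the span of $e_1,e_2$ are $e_1\pm\zeta e_2$ with $|\zeta|=1$. Diagonal unitaries do not change $R$. We may therefore take $u$ and $v$ real, with
$$
v=(\alpha,\alpha,v_3,\dots,v_d),\qquad u=(\beta,-\beta,u_3,\dots,u_d),\qquad \alpha,\beta\ge0 .
$$
The vectors $\psi_x^\pm=\sqrt x\,v\pm\sqrt{1-x}\,u$ have the same entropy, $g(x)=\tS(\psi^\pm_x)$, and
\begin{equation}\label{pair}
\omega_x=\tfrac12[\psi_x^+]+\tfrac12[\psi_x^-].
\end{equation}
The conditional formula of \cite{Uh} reads $R(\omega_x)=g(x)$.

Write $\psi=\psi_x^+$. By differentiation, the tangent to $g$ at $x$ is $\ell_x(y)=(1-y)\lambda_u+y\lambda_v$, with
$$
\lambda_u=-\frac1{\sqrt{1-x}}\sum u_j\psi_j\ln\psi_j^2,\qquad
\lambda_v=-\frac1{\sqrt x}\sum v_j\psi_j\ln\psi_j^2 .
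$$
It turns out that the tangent has to be tested at the two end points only.

\stat{Theorem 4}
The decomposition (\ref{pair}) is optimal iff
\begin{equation}\label{crit}
\lambda_u\le\tS(u)\quad\hbox{and}\quad\lambda_v\le\tS(v).
\end{equation}
The $x\in(0,1)$ satisfying (\ref{crit}) form an interval $I$. If $I$ is empty, then $R(\omega_x)=(1-x)\tS(u)+x\tS(v)$. Otherwise, with $x_-=\inf I$ and $x_+=\sup I$,
$$
R(\omega_x)=\begin{cases}
\dfrac{x_--x}{x_-}\,\tS(u)+\dfrac{x}{x_-}\,g(x_-), & x<x_-,\\[2ex]
g(x), & x_-\le x\le x_+,\\[1ex]
\dfrac{x-x_+}{1-x_+}\,\tS(v)+\dfrac{1-x}{1-x_+}\,g(x_+), & x>x_+ .\qquad\Box
\end{cases}
$$

\pf The first step is the symmetry reduction of \cite{TV}. An optimal decomposition of $\omega_x$ is real. So it consists of states $[\psi^\pm_{y_k}]$ with $\sum p_ky_k=x$, and $R(\omega_x)$ is at least the convex hull of $g$ at $x$. Conversely, $y\mapsto R(\omega_y)$ is convex, and is at most $g$ by (\ref{pair}). Hence it equals the convex hull of $g$. In particular, (\ref{pair}) is optimal iff $\ell_x\le g$ on $[0,1]$.

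Next we find the shape of $g$. With $p_j=\psi_j^2$,
$$
g''=-\sum (p_j')^2/p_j-\sum p_j''\ln p_j .
$$
The first sum is $4\|\psi'\|^2=1/(x(1-x))$. For $j>2$, $p_j$ is affine in $x$. The functions $p_1$ and $p_2$ are affine up to the terms $\pm2\alpha\beta\sqrt{x(1-x)}$. If $\alpha\beta=0$, then $g$ is strictly concave, both inequalities (\ref{crit}) fail for every $x$, and we are done. Otherwise put $\tau=\beta\sqrt{1-x}/(\alpha\sqrt x)$. For $\tau\ne1$ we get
\begin{equation}\label{g2}
x(1-x)\,g''=\frac{\alpha\beta}{\sqrt{x(1-x)}}\ln\Bigl|\frac{\psi_1}{\psi_2}\Bigr|-1
=\Bigl(\alpha^2\tau+\frac{\beta^2}{\tau}\Bigr)\ln\Bigl|\frac{1+\tau}{1-\tau}\Bigr|-1 .
\end{equation}
For $\tau<1$ the logarithm is $2(\tau+\tau^3/3+\cdots)$. So (\ref{g2}) increases strictly on $0<\tau<1$, from $2\beta^2-1$ to $\infty$. Replacing $\tau$ by $1/\tau$, we see that it decreases strictly on $\tau>1$, from $\infty$ to $2\alpha^2-1$. Now $\tau$ decreases with $x$, and $g'$ is continuous on $(0,1)$. Hence there are $0\le x_1<x_2\le1$ such that $g$ is strictly convex on $[x_1,x_2]$ and strictly concave on $[0,x_1]$ and on $[x_2,1]$.

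Condition (\ref{crit}) says that $g-\ell_x\ge0$ at $0$ and at $1$, so it is necessary. Assume that it holds. By strict concavity, the first inequality excludes $x\le x_1$ and the second excludes $x\ge x_2$. Convexity then gives $g-\ell_x\ge0$ on $[x_1,x_2]$. On each outer interval $g-\ell_x$ is concave and non-negative at both ends, hence non-negative. So (\ref{crit}) is sufficient.

On $(x_1,x_2)$ the value $\ell_x(0)$ decreases with $x$, and $\ell_x(1)$ increases. Thus $I$ is an interval. Finally, the convex hull of $g$ agrees with $g$ exactly on $\{0\}\cup I\cup\{1\}$, and is affine on the complementary intervals. $\Box$

\stat{Corollary}
Let $\psi=(a,b,\psi_3,\dots,\psi_d)$ be a real unit vector with $a>b$, and let $\varphi=(b,a,\psi_3,\dots,\psi_d)$. The decomposition $\frac12[\psi]+\frac12[\varphi]$ is optimal iff
\begin{equation}\label{ab}
a\ln(2a^2)\ge b\ln(2b^2).\qquad\Box
\end{equation}

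\pf Replacing $\psi$ by $-\varphi$ leaves (\ref{ab}) unchanged, so assume $a+b\ge0$. Let $u=(e_1-e_2)/\sqrt2$. The case $\psi=u$ is trivial. Otherwise $\psi=\psi_x^+$ with $2\beta^2=1$. If $\alpha>0$, then (\ref{g2}) gives $x_2=1$, and the first inequality in (\ref{crit}) implies the second. If $\alpha=0$, both fail. The first one reads $-(a\ln a^2-b\ln b^2)/(a-b)\le\ln2$. $\Box$

\rem The criterion gives short counterexamples to two conjectures of \cite{Uh}, both with $d=3$.

The first conjecture is $\Phi_\omega=\Omega_\omega$. Here $\Phi_\omega$ is the convex hull of the optimal pure states of $\omega$, and $\Omega_\omega$ is the intersection of the sets $\Omega(l)$ that contain $\omega$. Take $\psi=(1,0,-1)/\sqrt2$ and $\omega=\frac12[\psi]+\frac12[\varphi]$. This decomposition is optimal by (\ref{ab}), and it is the only one by theorem 3. From (\ref{stat}), $A=\ln2$ on the support. So $[u]$ is a third corner. By the uniqueness of $A$, it lies in every $\Omega(l)$ containing $\omega$, but it does not lie in $\Phi_\omega$. The triangle itself is well known \cite{Sa,He}, and such sets $\Omega(l)$ exist by \cite{Ar}.

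The second conjecture says that a real pure state whose pair is not optimal occurs in an optimal decomposition of a permutation invariant state. The vector $\psi=(1,0,2)/\sqrt5$ violates (\ref{ab}). A permutation invariant state with $\psi$ in its support is invertible, and its $A$ has the form $(A\psi)_j=\lambda\psi_j+\mu\sum\psi_k$. The second component of (\ref{stat}) would give $\mu=0$, and the others then $\psi_1^2=\psi_3^2$, which is false. $\Box$

\head{FACETS WITH MANY CORNERS}

Shor \cite{Sh} found states that need six terms for $d=3$. The permutation invariant family does not carry this to high dimensions: for $d\ge7$ its states need at most $d+1$ terms \cite{HU,Ar}. We now construct facets that are much larger.

Let $\sqrt n\,W$ be a real Hadamard matrix of order $n$, where $n\ge2$ and $2n\le d$. Let $V$ consist of the vectors
$$
\psi_f=\frac1{\sqrt2}\,(f,\,Wf,\,0,\dots,0),\qquad f\in\mathbb C^n .
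$$
The inequality of Maassen and Uffink \cite{MU} states that $\tS(f)+\tS(Wf)\ge\ln n$ for every unit vector $f$ and every unitary $W$ with entries of modulus $n^{-1/2}$. Hence
\begin{equation}\label{mu}
\tS(\psi_f)=\ln2+\tfrac12\bigl(\tS(f)+\tS(Wf)\bigr)\ge\ln(2\sqrt n).
\end{equation}
Consider the facet with $A=\ln(2\sqrt n)$ on $V$. Equality holds in (\ref{mu}) for $f=e_a$. It also holds for $f=(e_a\pm e_b)/\sqrt2$, $a\ne b$, because two columns of a Hadamard matrix agree in exactly half of their entries. The projections onto these vectors span the real symmetric $n\times n$ matrices. Together with the finiteness of the set of corners, this forces long decompositions.

\stat{Theorem 5}
(a) If there is a Hadamard matrix of order $n$, $2\le n\le d/2$, then there is a nonempty open set of states of ${\cal B}$ all of whose optimal decompositions have at least $n(n+1)/2$ terms. As $d\to\infty$, this number can be taken to be $(1/8-o(1))\,d^2$.

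(b) If $d\ge4$ is a power of two, some state has at least $d^{(\log_2d)/4}$ optimal pure states. $\Box$

\pf (a) Put $M=n(n+1)/2$. Our facet has affine dimension at least $M-1$. By theorem 2 there are only finitely many sets of fewer than $M$ corners. Their convex hulls have dimension at most $M-2$, and cannot cover the facet. By lemma 1, an uncovered state needs at least $M$ terms.

It remains to see that the states with an optimal decomposition of fewer than $M$ terms form a closed set. Let $\omega_i\to\omega$ be a sequence of such states. Along a subsequence, their short optimal decompositions converge to a decomposition of $\omega$ with fewer than $M$ terms and mean entropy $\lim R(\omega_i)$. It is optimal provided $\limsup R(\omega_i)\le R(\omega)$. To check this, write an optimal decomposition of $\omega$ with unnormalized vectors as $\sum[\sqrt\omega\,y_k]$, with the $y_k$ in the support. Adding an orthonormal basis of the kernel to the $y_k$, we have $\sum[y_k]=1$. Then $\sum[\sqrt{\omega_i}\,y_k]$ is a decomposition of $\omega_i$, and its mean entropy tends to $R(\omega)$.

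Hadamard matrices of order $q+1$ exist for all primes $q\equiv3\pmod4$ \cite{Pa}. By the prime number theorem for arithmetic progressions, we can choose $n=(1/2-o(1))d$.

(b) Let $d=2n$, $n=2^k$, and $W_{ab}=n^{-1/2}(-1)^{a\cdot b}$ with $a,b\in\mathbb F_2^k$. We use the known equality cases of the uncertainty relation \cite{OP}. Let $G\subset\mathbb F_2^k$ be a subspace. Let $f(a)=|G|^{-1/2}(-1)^{a\cdot c}$ on a coset of $G$, and $f=0$ elsewhere. Then $Wf$ has constant modulus on $c+G^\perp$ and vanishes elsewhere, so $\psi_f$ is a corner. Each $G$ gives $n$ different pure states, and $G$ can be read off from any of them. The graphs of linear maps from $\mathbb F_2^{\lfloor k/2\rfloor}$ to $\mathbb F_2^{\lceil k/2\rceil}$ provide $2^{\lfloor k^2/4\rfloor}$ subspaces. So there are at least
$$
2^{k+\lfloor k^2/4\rfloor}\ge2^{(k+1)^2/4}=d^{(\log_2d)/4}
$$
corners. All of them occur in an optimal decomposition of their barycentre. $\Box$

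\medskip
The open set in (a) contains invertible states $\omega$. Apply the corollary to theorem 2 to the ensemble $\pi_j\varrho_j=[\sqrt\omega\,e_j]$. It shows that there are ensembles of $d$ linearly independent pure states for which every optimal measurement has at least $(1/8-o(1))d^2$ outcomes.

Two gaps remain. The largest number of terms that can be needed lies between about $d^2/8$ and $d^2$. What is the right constant? The largest number of corners lies between a quasi-polynomial and $2^{O(d^2)}$. Can it grow exponentially with $d$?

\head{Appendix: \quad Entropy on semialgebraic sets}

Nothing in this appendix refers to operators. A subset of $\mathbb R^m$ is {\it semialgebraic} if membership in it is decided by the signs of finitely many real polynomials. A map is semialgebraic if its graph is. We use four published results.

\smallskip
(i) {\it Tarski and Seidenberg}, see \cite{BCR}. A set defined from semialgebraic sets by logical connectives and quantifiers over $\mathbb R$ is semialgebraic.

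(ii) {\it Analytic cell decomposition} \cite{Wi,DM}. A subset of $\mathbb R^m$ definable in the ordered real field with the exponential function is a finite union of connected real analytic submanifolds. If it is infinite, it therefore contains a non-constant analytic arc.

(iii) {\it Ax} \cite[Theorem 3]{Ax}. Let $x_1,\dots,x_k$, $k\ge1$, be real analytic functions on an interval, no nontrivial rational linear combination of which is constant. Then $\mathbb R(x_1,\dots,x_k,e^{x_1},\dots,e^{x_k})$ has transcendence degree at least $k+1$ over $\mathbb R$.

(iv) {\it Khovanskii} \cite[Chapter I]{Kh}. Consider $N$ equations for $z\in\mathbb R^N$, each polynomial of degree at most $\delta$ in $z$ and $e^{z_1},\dots,e^{z_m}$. They have at most $2^{m(m-1)/2}\delta^N(\delta N+1)^m$ solutions with nonzero Jacobian determinant.

\stat{Lemma A-1}
Let $X\subset\mathbb R^m$, and let $G:X\to\mathbb R^m$ be semialgebraic. Then $G(x)=(e^{x_1},\dots,e^{x_m})$ has only finitely many solutions. $\Box$

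\pf Otherwise, by (ii), there is a non-constant analytic arc $x(t)$ of solutions. Let $L=\mathbb R(x_1(t),\dots,x_m(t))$, a field of meromorphic functions of $t$.

We claim that each $e^{x_j(t)}$ is algebraic over $L$. Membership in the graph of $G_j$ is decided by the signs of finitely many polynomials $P(x,y)$. Leave aside those for which $P(x(t),y)$ vanishes identically in $t$ and $y$. The others give nonzero elements of $L[y]$. Suppose that none of these has the root $e^{x_j(t)}$. By analyticity, there is a $t_0$ such that none of them vanishes at $(x(t_0),e^{x_j(t_0)})$. Then $(x(t_0),y)$ has the same signs for all $y$ near $e^{x_j(t_0)}$. All these points would lie on the graph of $G_j$, which is impossible. The claim follows.

Renumber so that $x_1(t),\dots,x_k(t)$ is a maximal subfamily that is linearly independent over $\mathbb Q$ modulo constants. Then $k\ge1$ and $L=\mathbb R(x_1,\dots,x_k)$. By the claim, the field in (iii) has transcendence degree at most $k$, a contradiction. $\Box$

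\medskip
Entropy enters through the positivity of relative entropy. It makes a point of contact $p$ the only maximizer of a linear function whose coefficients are the $\ln p_j$.

\stat{Lemma A-2}
Let $K$ be a semialgebraic set of pairs $(p,t)$, with $p\in\mathbb R^n$ a probability vector and $t$ a real number. Assume $t\le S(p)$ on $K$. Then $t=S(p)$ at only finitely many points of $K$. $\Box$

\pf It suffices to treat the part $K_J$ of $K$ on which $p$ has a given support $J$. Let $X$ be the set of those $x\in\mathbb R^J$ for which
$$
(q,t)\mapsto t+\sum_{j\in J}x_jq_j
$$
has exactly one maximizer on $K_J$. Let $G(x)\in\mathbb R^J$ be the $q$-part of that maximizer. By (i), $X$ and $G$ are semialgebraic.

Let $(p,S(p))\in K_J$, and put $x_j=\ln p_j$. For all $(q,t)\in K_J$,
$$
t+\sum x_jq_j\le S(q)+\sum q_j\ln p_j=-\sum q_j\ln\frac{q_j}{p_j}\le0,
$$
with equality throughout iff $(q,t)=(p,S(p))$. Hence $x\in X$ and $G(x)=p=(e^{x_j})_{j\in J}$. By lemma A-1 there are finitely many such $x$. $\Box$

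\medskip
Once finiteness is known, a small perturbation allows counting, even at degenerate points.

\stat{Lemma A-3}
Let $f(x,w)\ge0$, with $x\in\mathbb R^m$ and $w\in\mathbb R^l$, be a polynomial of degree at most $\delta$ in $x$, $w$, and $e^{x_1},\dots,e^{x_m}$. Assume that its zero set is compact and projects onto a finite set $X\subset\mathbb R^m$. Then
$$
|X|\le2^{m(m-1)/2}\,\delta^{m+l}\,\bigl(\delta(m+l)+1\bigr)^m.\qquad\Box
$$

\pf Take disjoint closed balls centred at the points of $X$. Form their products $B_x$, $x\in X$, with one closed ball in $\mathbb R^l$, so large that all zeros of $f$ are interior points of the $B_x$. There is an $\varepsilon>0$ with $f\ge\varepsilon$ on the boundary of every $B_x$. By Sard's theorem, $\nabla f$ has a regular value $c$ so small that $|c\cdot z|<\varepsilon/2$ on all $B_x$. The function $f(z)-c\cdot z$ then attains its minimum over each $B_x$ at an interior point. This gives $|X|$ solutions of $\nabla f=c$ with nonzero Jacobian determinant, and (iv) applies. $\Box$

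\end{document}
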